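# Asymptotic stability of heteroclinic networks: an exact criterion on the axes, undecidability off them

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the asymptotic stability of heteroclinic networks whose nodes lie on distinct coordinate axes. The dimension, the graph and the dimensions of the unstable manifolds are arbitrary. Outside an explicit algebraic set of resonances, such a network is asymptotically stable if and only if it contains the unstable manifolds of its nodes and no principal submatrix of its eigenvalue matrix has a nonnegative inverse. We then show that no finite criterion exists once nodes may also lie in coordinate planes. There is a single robust network with hyperbolic nodes whose stability is an undecidable property of one rational transverse eigenvalue.

## 1. Introduction

Consider
$$\dot x_i=x_if_i(x),\qquad x\in\mathbb R^n_+,\quad f\in C^1. \tag{1}$$
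Smooth $\mathbb Z_2^n$-equivariant systems and Lotka–Volterra systems have this form. Conversely, the substitution $x_i=X_i^2$ makes (1) equivariant and preserves stability and hyperbolicity. Neighbourhoods and invariant manifolds are taken in $\mathbb R^n_+$. Vector inequalities are componentwise.

A *network* is a compact invariant set $Y$ consisting of finitely many hyperbolic equilibria (*nodes*) and of orbits that converge to nodes in both time directions. It is *robust* if each connection is of saddle–sink type in a coordinate subspace. It is *clean* if it contains the unstable manifolds of its nodes. Cleanness is necessary for Lyapunov stability [15, §2.3].

We call $Y$ *axial* if its nodes lie on distinct positive coordinate half-axes. The *ac-networks* of Podvigina, Castro and Labouriau [15] are clean, robust, axial networks of equivariant systems, with unstable manifolds of dimension at most two.

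### Previous results

Exact stability conditions are known for large classes of heteroclinic *cycles* [9, 13, 14], and some low-dimensional networks have been analysed individually, for example in [5].

For networks in arbitrary dimension, the results known to me are one-sided. Hofbauer's average Lyapunov functions [9, 8] give a sufficient test for attraction and another for repulsion. Afraimovich, Moses and Young [1] prove stability of certain Lotka–Volterra networks when contraction dominates expansion at every node. The paper [15] gives sufficient conditions for ac-networks, shows that they never hold for certain graphs, and raises the question of precise conditions. It also proposes the study of higher-dimensional unstable manifolds and of nodes off the axes.

Local stability of an *equilibrium* of a polynomial vector field was recently proved undecidable by Korda [12] and by Shevchenko, Liu and Liu [17]. Those results require non-hyperbolic equilibria. Undecidability is also known for non-smooth models [4, 7]. The nodes of a network are hyperbolic, and the known stability criteria are finite lists of inequalities between their eigenvalues.

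### New results

Let $Y$ be axial, with node $\xi_i$ on the $i$-th axis for $1\le i\le N$. Put
$$\lambda_{ij}=f_j(\xi_i),\qquad \Lambda=(\lambda_{ij})_{i,j\le N}.$$
The diagonal of $\Lambda$ is zero. For $j\ne i$, the entry $\lambda_{ij}\neq0$ is the eigenvalue at $\xi_i$ in direction $j$. Write $\Lambda_I$ for the principal submatrix on a nonempty index set $I$, and consider two conditions.

* **(S)** There is no $I$ with $|I|\ge2$ and no row vector $\mu>0$ such that $\mu\Lambda_I\ge0$.
* **(U)** Some $\Lambda_I$ is invertible with $\Lambda_I^{-1}\ge0$ entrywise.

**Theorem A.** *Let $Y$ be a clean axial network.*

1. *If (S) holds, then $Y$ is asymptotically stable.*
2. *If (U) holds, then $Y$ is not Lyapunov stable.*
3. *If neither holds, then $\det\Lambda_I=0$ for some $I$ with $|I|\ge2$. Moreover, adding $t$ to all off-diagonal entries of $\Lambda$ gives (S) for every $t<0$ and (U) for every $t>0$.*

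*In particular, if the principal minors of order at least two are nonzero, then $Y$ is asymptotically stable if and only if no principal submatrix of $\Lambda$ has a nonnegative inverse.*

Only the stability boundary itself is left undecided. The next theorem shows that nothing comparable is possible for general networks.

**Theorem B.** *There are a dimension $n$, a set $Y\subset\mathbb R^n_+$, and a family of cubic vector fields $V_0+rV_1$ of the form (1), where $0\le r\le1$ and $V_0,V_1$ have rational coefficients, with the following properties.*

1. *For every $r$, the set $Y$ is a clean robust network and a connected union of heteroclinic cycles. Its nodes lie on coordinate axes or in coordinate planes. They have real eigenvalues and unstable manifolds of dimension one or two.*
2. *The field $V_1$ vanishes on $Y$. The parameter $r$ changes exactly one eigenvalue at one node, and this eigenvalue stays negative.*
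3. *No algorithm decides, given a rational $r\in[0,1]$, whether $Y$ is asymptotically stable. The same holds for Lyapunov stability.*
4. *Both asymptotically stable and Lyapunov unstable values of $r$ accumulate at $0$.*

A subset of $\mathbb R$ defined by a first-order formula using real constants, $+$, $\times$, $<$ and $\exp$ is a finite union of points and intervals [19]. By part 4, no such formula in the eigenvalues characterises the stability of this one network.

Finally, the search over subsets in Theorem A cannot be replaced by a polynomial-time test unless P = NP.

**Theorem C.** *Deciding asymptotic stability is coNP-hard for ac-networks of cubic $\mathbb Z_2^n$-equivariant systems with rational coefficients.*

The proof of Theorem A uses Hofbauer's Lyapunov functions. The new point is that his two tests, applied to suitable subsets of nodes, are complementary for every clean axial network. The proof of Theorem B uses logarithmic coordinates, in which passages near a network are approximately piecewise linear (compare [2]). The use of Hooper's theorem for stability problems follows [4], and the encoding of stacks follows [18].

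## 2. Standard facts

**Lemma 1.** *If a compact invariant set $Y$ is not asymptotically stable, then every neighbourhood of $Y$ contains a negative semi-orbit that is not in $Y$.*

*Proof.* Suppose that a compact neighbourhood $U$ contains no such semi-orbit. If Lyapunov stability failed, orbits starting ever closer to $Y$ would first reach some fixed small distance from $Y$ after times tending to infinity. A limit of these exit points would have a negative semi-orbit in $U\setminus Y$. So $Y$ is Lyapunov stable. The $\omega$-limit set of an orbit that stays in $U$ consists of full orbits in $U$, and therefore lies in $Y$. ∎

**Lemma 2.** *Let $Z$ be a nonempty compact invariant subset of a network. Let $\varphi$ be continuous and positive at the nodes in $Z$. Then there is $T>0$ such that $\int_0^T\varphi(x(t))\,dt\ge1$ for all $x(0)$ in a neighbourhood of $Z$.*

*Proof.* By Poincaré recurrence, every invariant probability measure on $Z$ is carried by the nodes. Weak limits of the empirical measures of ever longer orbit segments in $Z$ are invariant. Hence $\min_{x(0)\in Z}\int_0^T\varphi\,dt\to\infty$ as $T\to\infty$. Fix a large $T$ and use continuity. ∎

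We also use the following fact.

**(∗)** Suppose $\dot z=\phi(t,z)$ is scalar and $\phi(t,\cdot)$ converges locally uniformly to a nonzero polynomial as $t\to+\infty$. Then every bounded solution converges to a root of that polynomial. The same holds as $t\to-\infty$.

Indeed, a level that is not a root can eventually be crossed in only one direction, and it cannot be the limit.

## 3. Proof of Theorem A

The following lemma is a known property of minimally semipositive matrices [11].

**Lemma 3.** *Condition (U) holds if and only if $\mu\Lambda_I>0$ for some $I$ and some $\mu\ge0$.*

*Proof.* Under (U), take $\mu=\mathbf 1^{\mathsf T}\Lambda_I^{-1}$.

Conversely, choose $I$ minimal. Then every $\mu\ge0$ with $\mu\Lambda_I>0$ is strictly positive, since otherwise we could restrict to its support. Fix such a $\mu$, and suppose that $\nu\Lambda_I\ge0$. If $\nu$ had a negative entry, then for some $t>0$ the vector $\mu+t\nu$ would be nonnegative with a zero entry, while $(\mu+t\nu)\Lambda_I>0$. This is impossible, so
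$$\nu\Lambda_I\ge0\implies\nu\ge0 .$$
Applying this to $\pm\nu$ shows that $\Lambda_I$ is invertible. Applying it to the rows of $\Lambda_I^{-1}$ shows that $\Lambda_I^{-1}\ge0$. ∎

**Part 3.** Since (S) fails, $\mu\Lambda_I\ge0$ for some $\mu>0$ and $|I|\ge2$. If $\Lambda_I$ were invertible, then $\mu+\delta\mathbf 1^{\mathsf T}\Lambda_I^{-1}$, with $\delta>0$ small, would give (U) by Lemma 3. So $\det\Lambda_I=0$.

Increasing all off-diagonal entries makes $\mu\Lambda_I$ strictly positive, which gives (U). For the same reason, if (S) failed after a decrease, then $\Lambda$ itself would satisfy (U).

**Part 2.** Let $p=\Lambda_I^{-1}\mathbf 1>0$, and let $F$ be the face where $x_i=0$ for all $i\notin I$. Because $Y$ is axial, the nodes of $Z=Y\cap F$ are exactly the $\xi_i$ with $i\in I$. The function $\varphi=\sum_{i\in I}p_if_i$ equals $1$ at each of them. In the relative interior of $F$, it is the time derivative of
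$$\Psi=\sum_{i\in I}p_i\log x_i .$$

If $U$ is a small compact neighbourhood of $Y$, then $U\cap F$ lies in the neighbourhood given by Lemma 2. An orbit in the relative interior of $F$ that stayed in $U$ would therefore have $\Psi\to+\infty$. But $\Psi$ is bounded above on $U$. So all these orbits leave $U$, and they can start arbitrarily close to $Y$.

**Part 1.** First, $Y$ has no homoclinic orbit. On an orbit homoclinic to $\xi_j$, a positive coordinate $x_i$ with $i\ne j$ would force the nonzero eigenvalue $f_i(\xi_j)$ to be both positive and negative. So the orbit would lie in an axis, which is impossible.

Suppose that (S) holds and $Y$ is not asymptotically stable. By Lemma 1 there are negative semi-orbits $\gamma_\nu\not\subset Y$ within distance $1/\nu$ of $Y$. After passing to a subsequence, their $\alpha$-limit sets converge in the Hausdorff metric to a nonempty compact invariant set $Z\subset Y$. Let $I$ index the nodes in $Z$.

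By hyperbolicity, a positive or negative semi-orbit that stays in a small closed ball about a node converges to that node. So $Z$ is not a single node $\xi_j$, since otherwise $\gamma_\nu\subset W^u(\xi_j)\subset Y$ for large $\nu$.

*Claim: every row of $\Lambda_I$ has a negative entry.*

Fix $j\in I$ and a small closed ball $B$ about $\xi_j$ with $Z\not\subset B$. For large $\nu$, the semi-orbit $\gamma_\nu$ is outside $B$ at arbitrarily negative times. It is also within $o(1)$ of $\xi_j$ at arbitrarily negative times. Hence it contains a segment in $B$ that starts on $\partial B$, within $1/\nu$ of $\alpha(\gamma_\nu)$, and ends within $o(1)$ of $\xi_j$.

The durations of these segments tend to infinity. So their starting points accumulate at a point of $Z\cap\partial B\cap W^s(\xi_j)$. The orbit of this point comes from a node $\xi_i\in Z$, and $i\ne j$. Along this orbit $x_i$ is positive and tends to zero. Hence $\lambda_{ji}<0$, which proves the claim.

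It follows that no nonzero $\mu\ge0$ satisfies $\mu\Lambda_I\ge0$. The claim excludes supports of size one, and (S) excludes larger supports. By the minimax theorem there is $p\ge0$ with $\Lambda_Ip<0$.

For large $\nu$, the semi-orbit $\gamma_\nu$ passes near every $\xi_i$ with $i\in I$. So $\Psi=\sum_{i\in I}p_i\log x_i$ is finite on it. Lemma 2, applied to $Z$ and $-\sum p_if_i$, gives $\Psi\to+\infty$ along $\gamma_\nu$ as $t\to-\infty$. This contradicts the boundedness of $\gamma_\nu$. ∎

### Two consequences

Write $i\to j$ if $\lambda_{ij}>0$. In a clean axial network, an orbit then leaves $\xi_i$ in the $(i,j)$-plane and must converge to $\xi_j$. Hence $\lambda_{ji}<0$.

**Corollary.** *A clean axial network is asymptotically stable if every directed cycle of its graph satisfies $\prod|\lambda_{ji}|>\prod\lambda_{ij}$, with products over the edges $i\to j$ of the cycle.*

*Proof.* The edge weights $\log(|\lambda_{ji}|/\lambda_{ij})$ have positive sum on every cycle. Decrease them slightly and take shortest-path potentials. This gives $d_i>0$ with $d_i\lambda_{ij}+d_j\lambda_{ji}<0$ on every edge. The same inequality is automatic for non-adjacent pairs. For $\mu>0$ and $|I|\ge2$ we obtain
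$$\sum_{j\in I}(\mu\Lambda_I)_j\frac{\mu_j}{d_j}=\sum_{i<j}\frac{\mu_i\mu_j}{d_id_j}(d_i\lambda_{ij}+d_j\lambda_{ji})<0 .$$
So (S) holds. ∎

In particular, the sufficient condition conjectured by Ashwin and Postlethwaite [3], that all contraction rates exceed all expansion rates, is valid for clean axial networks.

**Example (Rock–Paper–Scissors–Lizard–Spock).** This network [6, 16] is one to which the conditions of [15] never apply. With indices modulo $5$, let
$$\lambda_{i,i+1}=e_1,\qquad\lambda_{i,i+2}=e_2,\qquad\lambda_{i+1,i}=-c_1,\qquad\lambda_{i+2,i}=-c_2,$$
where all four parameters are positive. *A clean network with these eigenvalues is asymptotically stable if*
$$c_1+c_2>e_1+e_2\qquad\text{and}\qquad c_1c_2^2>e_1e_2^2,$$
*and is unstable if either inequality is strictly reversed.*

A reversed inequality gives (U), through the full index set or through $\{0,1,3\}$ respectively. Now assume both inequalities, scale so that $e_2=1$, and suppose that $I$ and $\mu$ violate (S).

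The full set is excluded by $\Lambda\mathbf 1<0$. The proof of the Corollary, applied within $I$, excludes $|I|\le3$. It also excludes $|I|=4$ when $c_2\le1$, since then $c_1^3c_2>e_1^3$. So we may take $I=\{0,1,2,3\}$ and $c_2>1$.

Multiply $\mu\Lambda_I\ge0$ by the columns $(c_2^2,c_2,0,e_1)^{\mathsf T}$ and $(c_1c_2,0,c_2,1)^{\mathsf T}$. This gives
$$e_1^2>c_2^3+c_1c_2,\qquad c_1^2<e_1+1/c_2 .$$
Substituting $e_1<c_1+c_2-1$ in both and combining them gives $c_1>c_2^2+1$. The second alone gives $c_1(c_1-1)<c_2$. These are incompatible.

## 4. Proof of Theorem B

Write $a^+=\max(a,0)$. A coordinate that starts at $e^{-u}$ and grows logistically for time $p$ is of order one for time about $(p-u)^+$. We use this effect as a logic gate, with numbers stored in the times spent near the nodes. A correct computation shortens these times, which moves the orbit away from the network. The network will be unstable exactly when a correct computation can run forever.

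### 4.1. A one-parameter piecewise linear map

A Turing machine is *immortal* if it runs forever from some configuration, with arbitrary state and arbitrary infinite tape contents. Hooper [10] proved that immortality of deterministic one-tape machines is undecidable.

A *circuit* is a finite list of gates. Each gate outputs the positive part of a rational linear combination of the inputs and of earlier outputs.

**Lemma 4.** *There are a compact set $Q\subset[0,1]^d$ and a circuit with inputs $1$, $r$ and $y\in\mathbb R^d_+$ that computes a vector $G_r(y)\in\mathbb R^d_+$ and the $\ell^1$-distance $D(y)$ from $y$ to $Q$, with the following property. From a Turing machine $M$ one can compute arbitrarily small rationals $r\in(0,1]$ such that $M$ is immortal if and only if $G_r$ has a forward orbit contained in $Q$.*

*Proof.* A *stack* is an infinite binary word. Code the states and symbols of $M$ by binary blocks of a common length $l$. A configuration then becomes two stacks. The left stack lists the cells to the left of the head. The right stack lists the state, the scanned cell and the remaining cells.

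A step of $M$ rewrites the first $l$ bits of the left stack and the first $2l$ bits of the right stack according to a finite table. The table has no entry for halting or ill-formed prefixes. The machine is immortal exactly when the table can be applied forever to some pair of stacks, because blocks that are never read can be replaced by well-formed ones. Let $\omega$ be a self-delimiting binary code for $l$ and the table.

Fix an interpreter, independent of $M$. It is a finite automaton acting on these two stacks, a program stack and finitely many scratch stacks. An ordinary move reads the top bits, changes the control state, and pushes or pops bits. The move from the state *start* is a *reset*. It clears the scratch stacks and overwrites the program stack with an externally supplied word $0^N1\omega0^\infty$.

After a reset, the interpreter skips $0^N1$, reads $\omega$, applies the table once, and returns to *start*. It halts if no entry applies. Such an interpreter exists because two stacks simulate a Turing tape. One pass takes at most $N+C_M$ moves, where $C_M$ is computable and independent of the left and right stacks. Choose any $N$ with $N+C_M\le3^N$.

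Encode a stack with bits $\beta_1\beta_2\ldots$ by the number $\sum_i2\beta_i3^{-i}$. Pushing a bit $\beta$ is the map $v\mapsto(v+2\beta)/3$, and popping it is $v\mapsto3v-2\beta$. Let $r$ encode $0^N1\omega0^\infty$. Then $r$ is rational and $0<r\le3^{-N}$.

The vector $y$ consists of the stacks, a rational code in $[0,1]$ for the control state, and a timer. A reset sets the timer to $0$, and every other move adds $r$ to it. Let $Q$ be the set where the control state is non-halting, every stack lies in $[0,\frac13]\cup[\frac23,1]$, and the timer lies in $[0,1]$.

The set $Q$ is a finite union of disjoint closed boxes $Q_\alpha$. On each box, a move is a nonnegative rational affine map $A_\alpha(y,r)$. The distance $D_\alpha$ to $Q_\alpha$ is a sum of positive parts of affine functions. Put
$$D=\min_\alpha D_\alpha,\qquad G_r=\sum_\alpha(A_\alpha-cD_\alpha\mathbf 1)^+ .$$
For a large integer $c$, we have $G_r=A_\alpha$ on $Q_\alpha$ for all $r\in[0,1]$. Both functions are computed by a circuit, since $\min(a,b)=a-(a-b)^+$.

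An immortal configuration gives an orbit in $Q$, by the choice of $N$. Conversely, consider an orbit in $Q$. Each initial stack coordinate determines a finite or infinite word, obtained by popping for as long as possible. Since the orbit stays in $Q$, the end of a finite word is never exposed. Completing finite words arbitrarily gives an infinite run of the interpreter. The timer forces a reset. From then on the table is applied forever, so $M$ is immortal. ∎

### 4.2. A homogeneous recurrence

Replace the input $1$ by $\sigma\ge0$, and replace the input $r$ by a gate computing $r\sigma$. The circuit now computes functions $\hat G_r(\sigma,y)$ and $\hat D(\sigma,y)$. For $\sigma>0$ they equal $\sigma G_r(y/\sigma)$ and $\sigma D(y/\sigma)$. They are Lipschitz, uniformly in $r\in[0,1]$. Fix a rational $\rho\in(0,1)$ so small that
$$H_r(\sigma,y,E)=\rho\,\bigl(\sigma,\ \hat G_r(\sigma,y),\ 2E+\hat D(\sigma,y)\bigr)$$
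has Lipschitz constant at most $\frac12$ for all these $r$. The new variable $E\ge0$ accumulates errors.

We will realise the following recurrence for $X_j=(\sigma_j,y_j,E_j)$, where $P_j\ge0$ is an extra input:
$$X_{j+1}=H_r(X_j)+\bigl(0,\,0,\,2(P_j-\sigma_j)^+\bigr). \tag{2}$$

Arrange one step of (2) as a *round* of $m$ gates.

* The first gate computes $(P_j-\sigma_j)^+$.
* The next $d+2$ gates copy $X_j$.
* All later gates use only gates of the same round.
* The last $d+2$ gates output $X_{j+1}$. The very last outputs $E_{j+1}$ and has only nonnegative weights.

Exactly one weight equals $r$. The others are fixed rationals.

Repeat the round periodically, so that round $j$ consists of the gates $g=jm,\dots,jm+m-1$. Attach two nonnegative numbers $s_g$ and $p_g$ to each gate. Let $X_j$ be the last $d+2$ values $s_g$ of round $j$, and let $P_j=p_{jm+m-1}$. Separate the positive and negative weights by writing
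$$L_g^+=\sum_{g-m<h<g}w^+_{gh}s_h+\chi_g\,p_{g-1},\qquad L_g^-=\sum_{g-m<h<g}w^-_{gh}s_h .$$
Here $w^\pm_{gh}\ge0$ depend only on $g$ and $h$ modulo $m$. Also $\chi_g=1$ if $m\mid g$, and $\chi_g=0$ otherwise. If $s_g=(L_g^+-L_g^-)^+$ throughout round $j+1$, then (2) holds.

Let the integer $w\ge1$ bound all weights. Let the integer $W$ bound $\sum_gL_g^+$ over an exactly evaluated round whose inputs lie in $[0,1]$. Choose both independent of $r$, and set
$$C=\max(3m,\,4W/\rho),\qquad\varepsilon=\frac{\rho}{8C},\qquad K=2\varepsilon^{-m},\qquad R=\frac{Kw}{\varepsilon^2}.$$

### 4.3. The vector field and the network

We use $n=3m$ coordinates. They are the *clock* coordinates $x_k$, $k\in\mathbb Z/2m$, and the coordinates $z_g$, $g\in\mathbb Z/m$. Put $\Sigma=\sum_kx_k$. With sums over the residues $h\ne g$, put
$$B_g=\sum_h\bigl[\varepsilon(x_{2h}+x_{2h+1})+Kx_{2h+1}(1-z_h)\bigr],$$
$$\mathcal L_g^+=\sum_hw^+_{gh}x_{2h}z_h+\chi_gx_{2g-2},\qquad\mathcal L_g^-=\sum_hw^-_{gh}x_{2h}z_h .$$
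The system is
$$
\begin{aligned}
\dot x_{2g+1}&=x_{2g+1}\bigl[1-\Sigma+x_{2g}-B_g-\mathcal L_g^+\bigr],\\
\dot x_{2g+2}&=x_{2g+2}\bigl[1-\Sigma+x_{2g+1}-\varepsilon(\Sigma-x_{2g+1}-x_{2g+2})\bigr],\\
\dot z_g&=z_g\bigl[(x_{2g}+Rx_{2g+1})(1-z_g)-B_g-\mathcal L_g^-\bigr].
\end{aligned}\tag{3}
$$

Write $\zeta_k=z_{\lfloor k/2\rfloor}$. The nodes are $\xi_k$, where $x_k=1$, and $\eta_k$, where $x_k=\zeta_k=1$. All other coordinates are zero.

At both nodes the eigenvalue for $x_k$ is $-1$, and that for $x_{k+1}$ is $1$. The eigenvalue for $\zeta_k$ is $\lambda_k$ at $\xi_k$ and $-\lambda_k$ at $\eta_k$, where $\lambda_k=1$ for even $k$ and $\lambda_k=R$ for odd $k$. All other eigenvalues are at most $-\varepsilon$.

Both unstable manifolds therefore lie in the face $F_k$ with coordinates $x_k,x_{k+1},\zeta_k$. On this face,
$$\dot x_k=x_k\bigl(1-x_k-(1+\varepsilon)x_{k+1}\bigr),\qquad\dot x_{k+1}=x_{k+1}(1-x_{k+1}),$$
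$$\dot\zeta_k=\begin{cases}\zeta_k(1-\zeta_k)(x_k+Rx_{k+1}),&k\text{ even},\\ \zeta_k\bigl(Rx_k(1-\zeta_k)-\varepsilon x_{k+1}\bigr),&k\text{ odd}.\end{cases}$$
The first two equations have a unique orbit from the saddle $(1,0)$ to the sink $(0,1)$. Let $\Gamma$ be its closure. Let $Y_k$ be the union of all full orbits in $\Gamma\times[0,1]\subset F_k$, and let $Y=\bigcup_kY_k$.

The set $Y$ is compact. By (∗), each of its orbits converges to nodes in both directions. Since $\zeta_k$ decreases whenever it exceeds $1$, the set $Y_k$ contains $W^u(\xi_k)$ and $W^u(\eta_k)$. So $Y$ is a clean network.

There are connections $\xi_k\to\xi_{k+1}$ and $\xi_k\to\eta_k$. There is also a connection $\eta_k\to\eta_{k+1}$ for even $k$, and $\eta_k\to\xi_{k+1}$ for odd $k$. So the graph is strongly connected. Every connecting orbit ends at a sink of the subspace spanned by its positive coordinates, so $Y$ is robust.

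The parameter enters only through one term $-r\,x_{2g+1}x_{2h}z_h$ of $\dot x_{2g+1}$, with $h\ne g$. This term vanishes on every $F_k$. It changes only the transverse eigenvalue for $x_{2g+1}$ at $\eta_{2h}$. This proves parts 1 and 2 of Theorem B.

### 4.4. Orbits near the network

Let $U$ be a sufficiently small neighbourhood of $Y$. Below, $O(1)$ denotes a quantity bounded uniformly over all orbits in $U$, with a bound that remains valid when $U$ shrinks. We write $a\approx b$ for $a=b+O(1)$.

On $Y$, the largest clock coordinate is bounded away from zero. It is unique except at the points of $Y_k$ where $x_k=x_{k+1}$. Wherever both coordinates are positive on $Y_k$,
$$\frac d{dt}\log\frac{x_{k+1}}{x_k}=x_k+\varepsilon x_{k+1}>0 .$$
Hence, along an orbit in $U$, the index of the largest clock coordinate can only advance by one.

This divides the orbit into *phases*. Number them by consecutive integers, so that $x_k$ is largest in phase $k$, and let $T_k$ be the length of phase $k$. An orbit in $Y$ that enters phase $k$ has $x_{k+1}\equiv0$ and never leaves that phase. By continuity:

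**(P)** All complete phases are longer than any prescribed number if $U$ is small enough.

Let $\mathbf e_k$ be the $k$-th unit clock vector.

**Lemma 5.**

1. *The integral of $|x-\mathbf e_k|$ over a complete phase $k$ is $O(1)$.*
2. *A positive semi-orbit in $U$ with all coordinates positive has infinitely many phases.*
3. *A negative semi-orbit in $U\setminus Y$ has infinitely many phases.*

*Proof.* Choose a small $\delta>0$ with the following property. If $|x-\mathbf e_k|\le\delta$ and all $z_g\le1+\delta$, then the growth rate $\dot x_{k+1}/x_{k+1}$ is at least $\frac12$, and the growth rates of all coordinates other than $x_k,x_{k+1},\zeta_k$ are at most $-\varepsilon/2$. Take $U$ so small that all $z_g\le1+\delta$ on it.

Consider the compact set of points of $Y$ where $x_k$ is largest and $|x-\mathbf e_k|\ge\delta$. The orbit of each such point leaves the closed region where $x_k$ is largest, either forwards or backwards in time. By compactness, this happens within a uniform time $\tau$, for nearby points as well. Thus, for small $U$, we have $|x-\mathbf e_k|<\delta$ throughout phase $k$, except within time $\tau$ of its ends.

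On the remaining interval, each $x_i$ with $i\ne k$ is bounded and changes exponentially at a rate bounded away from zero. So $\int x_i\,dt=O(1)$. On the same interval,
$$\tfrac d{dt}|1-x_k|\le-\tfrac12|1-x_k|+\text{const}\cdot\textstyle\sum_{i\ne k}x_i .$$
This proves assertion 1.

In an endless last phase, $x_{k+1}$ would grow without bound. This proves assertion 2.

Suppose that phase $k$ extends to $t=-\infty$. The coordinates with negative growth rate are bounded in the past, so they vanish. Also $x_{k+1}\to0$ as $t\to-\infty$. By (∗), the orbit converges backwards to $\xi_k$ or $\eta_k$, so it lies in $Y$. This proves assertion 3. ∎

Gate $g$ corresponds to the phases $2g$ and $2g+1$. Let $u_g\in[0,\infty]$ be the value of $(-\log z_g)^+$ at the start of phase $2g$. Define
$$p_g=T_{2g},\qquad q_g=T_{2g+1},\qquad s_g=(p_g-u_g)^+,$$
$$a_g=\min\bigl(q_g,\,(u_g-p_g)^+/R\bigr),\qquad\ell_g=(u_g-p_g-Rq_g)^+,$$
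$$b_g=\sum_{g-m<h<g}\bigl[\varepsilon(p_h+q_h)+Ka_h\bigr].$$

**Lemma 6.** *Whenever the phases involved are complete,*
$$p_g\approx b_g+L_g^+,\qquad q_g\approx\varepsilon\sum_{k=2g+3-2m}^{2g}T_k,\qquad u_g\approx\ell_{g-m}+b_g+L_g^- . \tag{4}$$

*Proof.* In phase $k$, Lemma 5 gives
$$\dot\zeta_k=\zeta_k\bigl(\lambda_k(1-\zeta_k)+\theta(t)\bigr),\qquad\int|\theta|\,dt=O(1).$$
This equation is linear in $1/\zeta_k$. Up to a factor bounded above and below, the final value of $1/\zeta_k$ is therefore
$$e^{-\lambda_kT_k}/\zeta_k^{\rm start}+1-e^{-\lambda_kT_k}.$$
With $u=(-\log\zeta_k^{\rm start})^+$, it follows that
$$-\log\zeta_k^{\rm end}\approx(u-\lambda_kT_k)^+,\qquad\int(1-\zeta_k)\,dt\approx\min(T_k,\,u/\lambda_k).$$
The second formula comes from integrating $\frac d{dt}\log\zeta_k$. Both also hold when $\zeta_k\equiv0$.

Consequently,
$$\int_{\text{phase }2g}z_g\,dt\approx s_g,\qquad\int_{\text{phase }2g+1}(1-z_g)\,dt\approx a_g,$$
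and $-\log z_g\approx\ell_g$ at the end of phase $2g+1$.

Now integrate the growth rates in (3). By Lemma 5, replacing $x$ by $\mathbf e_k$ in phase $k$ costs only $O(1)$. We have $\log x_{k+1}\approx0$ both at the end of phase $k+1-2m$ and at the end of phase $k$. Integrating between these times, for $k=2g$ and for $k=2g+1$, gives the first two relations.

For the third, integrate the growth rate of $z_g$ over the phases of the gates $g-m<h<g$. If $z_g\equiv0$, both sides are infinite. ∎

Since $s_h\le p_h$, we have $L_g^-\le(w/\varepsilon)b_g$. Hence (4) gives
$$u_g-p_g\le\ell_{g-m}+(w/\varepsilon)p_g+O(1),\qquad q_g\ge\varepsilon p_g-O(1).$$
By the choice of $R$,
$$\ell_g\le\bigl(\ell_{g-m}-p_g+O(1)\bigr)^+ . \tag{5}$$
Moreover, the term $b_g$ cancels in $p_g-u_g$. So
$$\ell_{g-m}=0\ \implies\ s_g\approx(L_g^+-L_g^-)^+\ \text{ and }\ Ka_g\le\varepsilon p_g+O(1). \tag{6}$$

### 4.5. Failure of stability gives an orbit in $Q$

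**Proposition 7.** *If $Y$ is not asymptotically stable, then $G_r$ has a forward orbit in $Q$.*

*Proof.* By Lemmas 1 and 5, there are negative semi-orbits $\gamma_\nu$ within $1/\nu$ of $Y$ that have infinitely many phases. Let $\pi_\nu$ be the infimum of $P_j$ over the complete rounds of $\gamma_\nu$. By (P), $\pi_\nu\to\infty$. Renumber the rounds so that $P_0\le2\pi_\nu$, and discard all later rounds.

By (4), $T_{k+1}\ge\varepsilon T_k-O(1)$. Hence $T_k/\pi_\nu$ is bounded in $\nu$ for each fixed $k\le2m-2$. By (4) again, so is $T_{2m-1}/\pi_\nu$.

Divide all quantities by $\pi_\nu$ and pass to a diagonal subsequence. We obtain limits $p_g,q_g\in[0,\infty)$ and $u_g\in[0,\infty]$ for all $g<m$. Define the other limiting quantities by the same formulas as before. They satisfy (4)–(6) with no error terms, and
$$P_j\ge1\quad\text{for all }j\le0. \tag{7}$$

*All $\ell_g$ vanish.* Suppose that $\ell_g>0$. By (5), $\ell_h>0$ for $h=g-m,g-2m,\dots$. For these $h$ we have $a_h=q_h\ge\varepsilon p_h$, so $p_{h+1}\ge K\varepsilon p_h$. Since $p_{i+1}\ge\varepsilon p_i$ for every $i$, it follows that
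$$p_{h+m}\ge K\varepsilon^mp_h=2p_h .$$
Thus $p_h\to0$ along this sequence. But $P_j\le\varepsilon^{-m}p_h$ whenever $h$ is in round $j+1$. This contradicts (7).

By (6), the recurrence (2) now holds exactly for all $j<0$. Also $P_j\ge E_j$, because $p_g\ge s_g$.

If $\sigma_0=0$, then every $\sigma_j=0$, and $P_{j+1}\ge E_{j+1}\ge2P_j$. This again contradicts (7). So all $\sigma_j$ are positive. With $v_j=y_j/\sigma_j$, the recurrence gives
$$v_{j+1}=G_r(v_j),\qquad\frac{E_{j+1}}{\sigma_{j+1}}\ge2\,\frac{E_j}{\sigma_j}+D(v_j).$$
Therefore $D(v_j)\le2^{j+1}E_0/\sigma_0\to0$ as $j\to-\infty$. Since $Q$ is compact, the $v_j$ have an accumulation point as $j\to-\infty$. By continuity of $G_r$, the whole forward orbit of that point lies in $Q$. ∎

### 4.6. An orbit in $Q$ gives instability

**Proposition 8.** *If $G_r$ has a forward orbit $v_0,v_1,\dots$ in $Q$, then $Y$ is not Lyapunov stable.*

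*Proof.* For large $A$, put
$$\bar\sigma_j=\rho^jA,\qquad\bar X_j=\bar\sigma_j(1,v_j,0).$$
Then $\bar X_{j+1}=H_r(\bar X_j)$.

*The initial point.* Define a fictitious round $0$ as follows. For $0\le h<m$, set $p_h=q_h=A$ and $a_h=\ell_h=0$. Let the last $d+2$ values $s_h$ be the entries of $\bar X_0$, and let the other $s_h$ be zero. Note that $s_h\le p_h$.

Fix a point of $W^u(\eta_{-1})$ with $x_{-1}=x_0$. Keep its three positive coordinates $x_{-1},x_0,z_{-1}$. The other coordinates are $x_{2g+1},x_{2g+2},z_g$ for $m\le g\le2m-2$. Set their negative logarithms equal to the contributions of round $0$ to the three right-hand sides in (4), respectively.

Each contribution is at least $\varepsilon A$. So the resulting point has positive coordinates and tends to $Y$ as $A\to\infty$. Regard it as the start of phase $2m$.

Suppose that $Y$ is Lyapunov stable. Given a small $U$, this orbit stays in $U$ for all positive time once $A$ is large. It has infinitely many phases by Lemma 5. By the choice of initial point, the proof of Lemma 6 gives (4), and hence (5) and (6), for all $g\ge m$. The error bounds do not depend on $A$ or $U$.

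By (5) and (P), all $\ell_g$ vanish if $U$ is small. By (6), every gate is evaluated with error $O(1)$. Hence (2) holds with error at most a constant $C_0$, independent of $A$ and $U$.

*The orbit follows the computation.* Let $S_j=\sum(p_g+q_g)$ be the length of round $j$. Consider the assertions
$$|X_j-\bar X_j|\le2C_0,\qquad S_j\le C\bar\sigma_j,\qquad P_j\le\sigma_j. \tag{8}$$
They hold for $j=0$. We show that they pass from $j$ to $j+1$ whenever $\bar\sigma_j\ge\sigma_*$, where $\sigma_*$ is a constant independent of $A$ and $U$.

Since $P_j\le\sigma_j$, the last term in (2) vanishes. Since $H_r$ is $\frac12$-Lipschitz, the first assertion holds at $j+1$. In particular, $E_{j+1}=O(1)$.

For $g$ in round $j+1$, relations (4) and (6) give
$$b_g\le2\varepsilon(S_j+S_{j+1})+O(1),\qquad q_g\le\varepsilon(S_j+S_{j+1})+O(1).$$
The inputs to this round are at most $\bar\sigma_j+O(1)$. Summing over the round gives
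$$S_{j+1}\le3m\varepsilon(S_j+S_{j+1})+W\bar\sigma_j+O(1).$$
Since $3m\varepsilon\le\rho/8$ and $W\le\rho C/4$, we obtain
$$S_{j+1}\le\tfrac37C\bar\sigma_{j+1}+O(1).$$
This gives the second assertion if $\sigma_*$ is large.

For the last gate $g$ of the round we have $L_g^-=0$, so $L_g^+\approx E_{j+1}=O(1)$. Therefore
$$P_{j+1}\approx b_g\le4\varepsilon C\bar\sigma_j+O(1)=\tfrac12\bar\sigma_{j+1}+O(1).$$
Since $\sigma_{j+1}\approx\bar\sigma_{j+1}$, the third assertion also holds if $\sigma_*$ is large.

*Conclusion.* Take $A>\sigma_*$. At the first $j$ with $\bar\sigma_j<\sigma_*$, (8) gives a round of length at most $C\sigma_*$. This bound does not depend on $U$, which contradicts (P). ∎

Let $r$ be obtained from a machine $M$ by Lemma 4. By Propositions 7 and 8, the network $Y$ is Lyapunov unstable if $M$ is immortal, and asymptotically stable otherwise. Hooper's theorem gives part 3 of Theorem B. Part 4 follows because machines of both kinds exist and $r$ can be taken arbitrarily small. ∎

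## 5. Proof of Theorem C

We reduce from the NP-complete independent set problem. Take a graph on $\{1,\dots,d\}$ and an integer $\kappa$ with $1\le\kappa\le d$. Put
$$\theta=d-\kappa+\tfrac12,\qquad\delta=\frac1{4d},\qquad\varepsilon=\frac1{25d^2}.$$

The indices are those of a ring $-1\to0\to1\to\dots\to d+1\to-1$, together with detours $k\to k'\to k+1$ for $1\le k\le d$. Set $\lambda_{ij}=1$ on all these arrows. For $1\le k,l\le d$, set
$$\lambda_{-1,k+1}=-1,\qquad\lambda_{k,0}=-1/\theta,\qquad\lambda_{l',k'}=-4d^2\ \text{ if }l\text{ and }k\text{ are adjacent}.$$
All other off-diagonal entries are $-\varepsilon$, and the diagonal is zero. In (1), take
$$f_j=1-\sum_ix_i+\sum_ix_i\lambda_{ij}.$$

*The network.* The unit vectors are hyperbolic equilibria with eigenvalue matrix $\Lambda$. Each unstable manifold lies in a face spanned by a ring index and its successors.

Order the coordinates of such a face as $x_{k+1},x_{k'},x_k$, omitting $x_{k'}$ if there is no detour. Each then satisfies $\dot x=x(1-x-\psi)$, where $\psi$ is a combination of the earlier coordinates with coefficients greater than $1$. So the only equilibria in the face are the nodes and the origin, which is a source.

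The bounded full orbits in the face form a compact set. Removing the open unstable set of the origin leaves a compact invariant set. By (∗), its orbits converge to nodes in both directions. The union of these sets is a clean axial network. It becomes an ac-network of a cubic equivariant system under $x_i=X_i^2$.

*An independent set $J$ of size $\kappa$ gives (U).* Let $I$ consist of the ring and the indices $k'$ with $k\in J$. Set $\mu_{-1}=\mu_0=\mu_{d+1}=1$. Set $\mu_k=\delta$ and $\mu_{k'}=1$ for $k\in J$, and $\mu_k=1+\delta$ for the other $k\in\{1,\dots,d\}$.

Without the terms containing $\varepsilon$, every entry of $\mu\Lambda_I$ is at least $\delta$. Those terms total at most $5d\varepsilon<\delta$ in absolute value. So (U) holds by Lemma 3.

*Failure of (S) gives an independent set of size at least $\kappa$.* Suppose that $I$ and $\mu$ violate (S). Every index in $I$ has a predecessor in $I$. So $I$ contains a directed cycle, and hence the whole ring. Normalise $\mu_{-1}=1$ and extend $\mu$ by zero.

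Column $0$ gives $\sum_{k=1}^d\mu_k\le\theta<d$. Let $J=\{k:\mu_{k'}>\delta\}$. If $k,l\in J$ were adjacent, column $k'$ would give $\mu_k>4d^2\delta=d$. So $J$ is independent.

For $k\in\{1,\dots,d\}\setminus J$, column $k+1$ gives $\mu_k\ge1-\delta$. Therefore $d-|J|-\frac14\le\theta$, which forces $|J|\ge\kappa$.

By Theorem A, the network is asymptotically stable exactly when the graph has no independent set of size $\kappa$. ∎

## References

1. V. Afraimovich, G. Moses, T. Young, Two-dimensional heteroclinic attractor in the generalized Lotka–Volterra system, *Nonlinearity* 29 (2016).
2. H. N. Alishah, P. Duarte, T. Peixe, Asymptotic Poincaré maps along the edges of polytopes, *Nonlinearity* 33 (2020).
3. P. Ashwin, C. Postlethwaite, On designing heteroclinic networks from graphs, *Physica D* 265 (2013).
4. V. Blondel, O. Bournez, P. Koiran, J. Tsitsiklis, The stability of saturated linear dynamical systems is undecidable, *J. Comput. System Sci.* 62 (2001).
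5. W. Brannath, Heteroclinic networks on the tetrahedron, *Nonlinearity* 7 (1994).
6. S. Castro, L. Garrido-da-Silva, A. Ferreira, I. Labouriau, Stability of cycles in a game of Rock-Scissors-Paper-Lizard-Spock, arXiv:2107.09383.
7. D. Gamarnik, D. Katz, Stability of Skorokhod problem is undecidable, arXiv:1007.1694.
8. B. Garay, J. Hofbauer, Robust permanence for ecological differential equations, minimax, and discretizations, *SIAM J. Math. Anal.* 34 (2003).
9. J. Hofbauer, Heteroclinic cycles in ecological differential equations, *Tatra Mt. Math. Publ.* 4 (1994), 105–116.
10. P. K. Hooper, The undecidability of the Turing machine immortality problem, *J. Symbolic Logic* 31 (1966), 219–234.
11. C. R. Johnson, M. K. Kerr, D. P. Stanford, Semipositivity of matrices, *Linear Multilinear Algebra* 37 (1994).
12. M. Korda, Lyapunov stability of polynomial vector fields is undecidable, arXiv:2609.22058.
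13. M. Krupa, I. Melbourne, Asymptotic stability of heteroclinic cycles in systems with symmetry, *Ergodic Theory Dynam. Systems* 15 (1995); Part II, *Proc. Roy. Soc. Edinburgh A* 134 (2004).
14. O. Podvigina, Stability and bifurcations of heteroclinic cycles of type Z, *Nonlinearity* 25 (2012).
15. O. Podvigina, S. Castro, I. Labouriau, Asymptotic stability of robust heteroclinic networks, arXiv:1905.06419.
16. C. Postlethwaite, A. Rucklidge, Stability of cycling behaviour near a heteroclinic network model of Rock-Paper-Scissors-Lizard-Spock, arXiv:2010.10666.
17. I. O. Shevchenko, J. Liu, X. Liu, Global asymptotic stability of homogeneous polynomial vector fields is undecidable, arXiv:2610.12434.
18. H. Siegelmann, E. Sontag, On the computational power of neural nets, *J. Comput. System Sci.* 50 (1995).
19. A. J. Wilkie, Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function, *J. Amer. Math. Soc.* 9 (1996).
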